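\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Mcb}{M_{\rm cb}A}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}

\title{Beurling-Fourier multipliers and Herz-Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the completely bounded multipliers of a Beurling-Fourier algebra $A(G,\omega)$ are Herz-Schur multipliers of the locally compact group $G$. We prove that this is the case, with no increase in norm, for symmetric weights on arbitrary groups and for arbitrary weights on totally disconnected groups. In the opposite direction, whenever the identity component of $G$ is not amenable, we construct a weight admitting a completely bounded multiplier which does not even multiply $A(G)$. Consequently, for Lie groups and for almost connected groups, the embedding holds for all weights exactly when the identity component is amenable.
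\end{abstract}

\tableofcontents

\section{Introduction}

The Fourier algebra $A(G)$ of a locally compact group $G$ is the predual of the group von Neumann algebra $VN(G)$, regarded as an algebra of functions on $G$ \cite{ey}. Many approximation properties of $G$ are expressed through the algebra $\Mcb(G)$ of its completely bounded multipliers \cite{dch}. What makes this algebra tractable is that it coincides with the algebra of Herz-Schur multipliers \cite{bf,jol}.

The Beurling-Fourier algebras $A(G,\omega)$ are weighted versions of $A(G)$, introduced in \cite{ls,lst,ors}. Their elements may extend to part of a complexification of $G$, see \cite{gllst,gt,ll}. For abelian $G$, their multipliers are Fourier transforms of measures that are integrable against a weight, so that
\begin{equation}\label{incl}
\Mcb(G,\omega)\subset \Mcb(G).
\end{equation}

Alaghmandan, Giselsson, Samei and Turowska \cite{agst} took up this inclusion for general groups. Their Theorem 7.4 shows that the elements of $\Mcb(G,\omega)$ belong locally to $A(G)$, and that \eqref{incl} holds if the closed convex hull of the conjugation orbit of some element of $C^*_r(G)$ misses $0$. They obtained \eqref{incl} for groups with open amenable radical, for central weights, and for weights induced from amenable normal subgroups. They also showed that no non-compact connected semisimple Lie group with finite centre satisfies their criterion \cite[Theorem 7.9]{agst}. Whether \eqref{incl} can fail was not decided there, and we know of no later work on the question.

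In this paper we first prove that, for every $G$ and every $\omega$,
$$\|\phi\|_{\Mcb(G)}^2\le\|\phi\|_{\Mcb(G,\omega)}\,\|\bar\phi\|_{\Mcb(G,\omega)}$$
whenever $\phi$ and $\bar\phi$ are both weighted multipliers (Theorem \ref{t:sym}). Hence \eqref{incl} holds contractively for all symmetric weights. Next we show that it holds contractively for all weights when $G$ is totally disconnected (Theorem \ref{t:td}). Finally, we show that \eqref{incl} is false in general: if the identity component $G_0$ is not amenable, for instance if $G=SL_2(\mathbb R)$, there is a weight with
$$\Mcb(G,\omega)\not\subset MA(G)$$
(Theorem \ref{t:fail}). Together with \cite{agst}, this determines the Lie groups and the almost connected groups for which \eqref{incl} holds for every weight (Corollary \ref{c:char}).

The positive results start from the factorization used in \cite{jol} and \cite[Proposition 7.3]{agst}. We then remove the weight by duality and complex interpolation, an idea familiar from multipliers of Sobolev spaces \cite{str,ms}. The counterexample builds on the insight of \cite[Remark 7.5]{agst} that averages of conjugates of $\omega$ are what matters. Its weight is assembled from exponentials of Lie derivatives, which appear as weights in \cite{gllst}, taken in all directions of an open set lying on one side of a hyperplane.

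\section{Preliminaries}

Let $\lambda$ be the left regular representation of $G$ on $\cH=L^2(G)$, and let $\Gamma$ be the co-multiplication of $VN(G)$, so that $\Gamma(\lambda_s)=\lambda_s\otimes\lambda_s$. Inner products are linear in the first variable, and a vector $\alpha\in\cK$ is also viewed as an operator $\mathbb C\to\cK$. For a function $\phi$ on $G$ we put $\phi_t(s)=\phi(ts)$. For $\phi$ in the multiplier algebra $MA(G)$, we write $M_\phi$ for the normal map on $VN(G)$ with $M_\phi(\lambda_s)=\phi(s)\lambda_s$. The letter $C$ denotes constants which may change from line to line.

\begin{dfn}[\cite{ors}; {\cite[Definition 3.1]{agst}}]
A \emph{weight inverse} is a contraction $\omega\in M(C_r^*(G))$ such that $\omega C_r^*(G)$ and $C_r^*(G)\omega$ are dense in $C^*_r(G)$, and $\omega\otimes\omega=\Gamma(\omega)\Omega$ for some contraction $\Omega\in VN(G\times G)$.
\end{dfn}

Such an $\omega$ is injective and has dense range in $\cH$. The algebra $A(G,\omega)$ consists of the functions $s\mapsto(\lambda_s\omega\xi,\eta)$, $\xi,\eta\in\cH$. It is a completely contractive Banach algebra with dual $VN(G)$, and evaluation at $s$ corresponds to $\lambda_s\omega$ (see \cite[Section 4]{agst}). Thus $A(G,\omega)\subset\Mcb(G,\omega)$, and $\phi\in\Mcb(G,\omega)$ exactly when there is a normal completely bounded map $T_\phi$ on $VN(G)$ with
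\begin{equation}\label{T}
T_\phi(\lambda_s\omega)=\phi(s)\lambda_s\omega\qquad(s\in G).
\end{equation}
The map $T_\phi$ is unique, and we put $\|\phi\|_\omega=\|T_\phi\|_{\rm cb}$. The function $\phi$ is continuous and $\|\phi\|_\infty\le\|\phi\|_\omega$. Moreover, $T_{\phi\psi}=T_\phi T_\psi$ and $T_{\phi_t}(x)=\lambda_t^*T_\phi(\lambda_tx)$, so $\|\phi_t\|_\omega=\|\phi\|_\omega$.

We use this notation for any injective $\omega\in VN(G)$ with dense range. If $b\in VN(G)$ is invertible, then $x\mapsto T_\phi(xb^{-1})b$ satisfies \eqref{T} for $\omega b$. Hence $\omega$ and $\omega b$ have the same multipliers, with equivalent norms, and the norms are equal if $b$ is unitary. By polar decomposition we may therefore replace $\omega$ by $|\omega^*|$ and assume $\omega\ge0$.

Let $\|m\|_S$ be the Schur multiplier norm of a finite matrix $m$. Recall that $\|[(\xi_j,\eta_i)]\|_S\le\max\|\xi_j\|\max\|\eta_i\|$. By \cite{bf,jol}, a continuous function $\phi$ lies in the unit ball of $\Mcb(G)$ if and only if $\|[\phi(t_is_j)]\|_S\le1$ for all finite families $(t_i)$, $(s_j)$ in $G$.

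Let $\phi\in\Mcb(G,\omega)$. Wittstock's theorem \cite[Theorem 8.4]{pa} gives $T_\phi=V_2^*\pi(\cdot)V_1$, where $\pi$ is a unital $*$-representation, $\|V_1\|\le\|\phi\|_\omega$ and $\|V_2\|\le1$. For $\xi,\theta\in\cH$ and $x\in VN(G)$ we then have
\begin{equation}\label{fact}
(T_{\phi_t}(x)\xi,\theta)=(\pi(x)V_1\xi,\eta_\theta(t)),\qquad \eta_\theta(t):=\pi(\lambda_t)^*V_2\lambda_t\theta,\quad\|\eta_\theta(t)\|\le\|\theta\|.
\end{equation}

We also need the Glu\v skov-Iwasawa \emph{local splitting theorem} \cite{gl,hm}. Every neighbourhood of $e$ in $G$ contains a compact subgroup $K$ with the following property. There are a connected Lie group $L$ and a continuous homomorphism $j:L\to G$, with range commuting with $K$, such that $(k,l)\mapsto kj(l)$ is an open homomorphism with discrete kernel. In particular $G_1=Kj(L)$ is an open subgroup, and $G_1/K$ is a Lie group covered by $L$.

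\section{Symmetric weights}\label{s:sym}

Throughout this section and the next, $\omega$ is a positive weight inverse. For $\theta\in C_c(G)$ put $\tilde\theta(s)=\overline{\theta(s^{-1})}$. We first produce functions with small support that behave like projections in $VN(G)$.

\begin{lemma}\label{l:proj}
Let $U$ be an open neighbourhood of $e$ and let $\kappa>1$. There is a non-zero $\theta\in C_c(G)$ such that $f=\theta*\tilde\theta$ is supported in $U$ and $\|\lambda(f)\|\,\|\theta\|_2^2\le\kappa\|f\|_2^2$.
\end{lemma}

\begin{proof}
Take $K\subset U$ and $G_1$ from the splitting theorem. With compatible Haar measures, pulling functions back from $G_1/K$ and extending them by zero preserves convolution and all the norms involved. So we may assume that $G$ is a Lie group. If it is discrete, take $\theta=\delta_e$. Otherwise identify its Lie algebra with $\mathbb R^d$ so that, in exponential coordinates, Haar measure has density $1$ at $0$.

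Choose a real even $h\in C_c(\mathbb R^d)$ with $0\le\hat h\le1$ and $\int\hat h^2<\kappa\int\hat h^4$. For $\hat h$ one can take the indicator of a cube convolved with a sufficiently concentrated Fej\'er kernel. For small $\delta>0$ let $\theta(\exp Y)=\delta^{-d}h(Y/\delta)$, and let $\theta=0$ elsewhere.

As $\delta\to0$, in the coordinate $Y/\delta$ the group law tends to addition and the rescaled Haar measure tends to Lebesgue measure, locally uniformly. So, after rescaling, every fixed convolution product of copies of $\theta$, $\tilde\theta$ and their adjoints converges uniformly, with uniformly bounded supports, to the corresponding convolution power of $h$. Therefore $\delta^d\|\theta\|_2^2\to\int\hat h^2$ and $\delta^d\|f\|_2^2\to\int\hat h^4$, and for each $n$,
$$\|\lambda(f)\|^{2n}\le\|(f^**f)^{*n}\|_1\longrightarrow\|h^{*4n}\|_1 .$$
The spectral radius formula in $L^1(\mathbb R^d)$ now gives $\limsup_{\delta\to0}\|\lambda(f)\|\le\|\hat h\|_\infty^2\le1$. Any sufficiently small $\delta$ will do.
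\end{proof}

Fix $\theta\in C_c(G)$ and put $f=\theta*\tilde\theta$, so that $f_s=\lambda_s^*f$. For $\psi\in C_b(G)$, let $N_\psi$ be the operator on $\cH$ of multiplication by $r\mapsto\psi(r^{-1})$. For $\eps>0$ put $\omega_\eps=\omega+\eps$ and
$$\Phi^\eps_{\psi,s}(z)=(\omega_\eps^{-z}N_\psi\,\omega_\eps^{z}f_s,f_s)\qquad(s\in G,\ z\in\mathbb C).$$
This function is entire and bounded on vertical strips. Since $\omega$ is injective,
$$r_s(\eps):=\|f\|_2\,\|\eps\omega_\eps^{-1}f_s\|_2\longrightarrow0\qquad(\eps\to0).$$

\begin{lemma}\label{l:line}
Let $s\in G$, $\eps>0$ and $z=1+iy$ with $y\in\mathbb R$. There are $x\in VN(G)$ and $\xi\in\cH$, with $\|x\|\le\|\lambda(f)\|$ and $\|\xi\|=\|\theta\|$, such that
$$|\Phi^\eps_{\psi,s}(z)-(T_\psi(x)\xi,\theta)|\le\|\psi\|_\infty\, r_s(\eps)\qquad\text{for all }\psi\in\Mcb(G,\omega).$$
\end{lemma}

\begin{proof}
Let $R\zeta=\zeta*\tilde\theta$, that is, $(R\zeta)(r)=(\zeta,\lambda_r\theta)$. This is a bounded operator commuting with $VN(G)$, and $R\theta=f$. We claim that
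\begin{equation}\label{key}
(T_\psi(\lambda(f)^*b^*\omega)\xi,\theta)=(N_\psi R\,\omega\xi,\,bf)\qquad(b\in VN(G),\ \xi\in\cH).
\end{equation}
For $b=\lambda_t$, by \eqref{T}, both sides equal $\int\overline{(\lambda_tf)(r)}\,\psi(r^{-1})(\omega\xi,\lambda_r\theta)\,dr$. Both sides are conjugate linear and weak$^*$ continuous in $b$, so the claim follows.

Now take $b=\omega_\eps^{-\bar z}\lambda_s^*$ and $\xi=\omega_\eps^{iy}\lambda_s^*\theta$. The operator $x=\lambda(f)^*b^*\omega=\lambda(f)^*\lambda_s\omega_\eps^{-z}\omega$ has norm at most $\|\lambda(f)\|$. Since $\omega_\eps^zf_s=R\,\omega\xi+\eps\omega_\eps^{iy}f_s$, formula \eqref{key} gives
$$\Phi^\eps_{\psi,s}(z)=(T_\psi(x)\xi,\theta)+(N_\psi\omega_\eps^{iy}f_s,\ \eps\omega_\eps^{-\bar z}f_s).$$
The last term has modulus at most $\|\psi\|_\infty r_s(\eps)$.
\end{proof}

\begin{theorem}\label{t:sym}
Let $G$ be a locally compact group and $\omega$ a weight inverse on it. If $\phi$ and $\bar\phi$ belong to $\Mcb(G,\omega)$, then $\phi\in\Mcb(G)$ and
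$$\|\phi\|_{\Mcb(G)}\le\|\phi\|_\omega^{1/2}\,\|\bar\phi\|_\omega^{1/2}.$$
In particular, every real-valued element of $\Mcb(G,\omega)$ is a Herz-Schur multiplier.
\end{theorem}

\begin{proof}
Fix finite families $(t_i)$ and $(s_j)$. Let $\theta$ and $f$ be as in Lemma \ref{l:proj}, and consider the matrix
$$\Phi(z)=\big[\Phi^\eps_{\phi_{t_i},s_j}(z)\big]_{i,j}.$$
Let $\operatorname{Re}z=1$. The elements $x_j$, $\xi_j$ that Lemma \ref{l:line} provides for $s_j$ do not depend on $i$. By \eqref{fact}, the entries of $\Phi(z)$ are $(\pi(x_j)V_1\xi_j,\eta_\theta(t_i))+o(1)$, where $o(1)$ refers to $\eps\to0$ and is uniform on the line. Hence
$$\|\Phi(z)\|_S\le\|\phi\|_\omega\|\lambda(f)\|\,\|\theta\|^2+o(1)\le\kappa\|\phi\|_\omega\|f\|_2^2+o(1).$$
Taking adjoints shows that $\Phi^\eps_{\psi,s}(z)=\overline{\Phi^\eps_{\bar\psi,s}(-\bar z)}$. So the same estimate holds on $\operatorname{Re}z=-1$ with $\|\bar\phi\|_\omega$ in place of $\|\phi\|_\omega$.

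The matrix $\Phi(0)$ does not depend on $\eps$. Applying the three lines theorem and letting $\eps\to0$, we obtain
$$\Big\|\Big[\int_G\phi(t_ir^{-1}s_j)\frac{|f(r)|^2}{\|f\|_2^2}\,dr\Big]\Big\|_S=\frac{\|\Phi(0)\|_S}{\|f\|_2^2}\le\kappa\,\|\phi\|_\omega^{1/2}\|\bar\phi\|_\omega^{1/2}.$$
As $U$ shrinks to $e$, the matrix on the left tends to $[\phi(t_is_j)]$. Since $\kappa>1$ was arbitrary, the theorem follows.
\end{proof}

We call $\omega$ \emph{symmetric} if $\omega\omega^*$ commutes with complex conjugation on $L^2(G)$.

\begin{corollary}\label{c:sym}
If $\omega$ is a symmetric weight inverse on a locally compact group $G$, then $\Mcb(G,\omega)\subset\Mcb(G)$ contractively.
\end{corollary}

\begin{proof}
Assume $\omega\ge0$ and put $\bar x\zeta=\overline{x\bar\zeta}$. Then $\bar\lambda_s=\lambda_s$ and $\bar\omega=\omega$. For $\phi\in\Mcb(G,\omega)$, the map $x\mapsto\overline{T_\phi(\bar x)}$ satisfies \eqref{T} for $\bar\phi$ and has the same completely bounded norm as $T_\phi$. So $\|\bar\phi\|_\omega=\|\phi\|_\omega$, and Theorem \ref{t:sym} applies.
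\end{proof}

\begin{eg}
Let $H$ be any closed abelian subgroup of $G$, and let $w\geq1$ be a continuous submultiplicative function on $\widehat H$ with $w(\chi^{-1})=w(\chi)$. The weight inverse induced by $1/w$ as in \cite[Proposition 6.1]{agst} is symmetric. This covers all the weights of \cite[Example 6.4]{agst}, induced for instance from $SO(2)$ or from the diagonal subgroup to $SL_2(\mathbb R)$.
\end{eg}

\section{Totally disconnected groups}

In this section $G$ is totally disconnected. We show that no symmetry is then needed. For a compact open subgroup $K$, put $\theta_K=|K|^{-1/2}1_K$ and
$$p_K(\psi)=\sup\{\|T_\psi(x)^*\theta_K\|:x\in VN(G),\ \|x\|\le1\}\qquad(\psi\in\Mcb(G,\omega)).$$
Let $\cA$ consist of those $\psi\in\Mcb(G,\omega)$ that satisfy $\psi_k=\psi$ for all $k$ in some compact open subgroup. It is a unital algebra, invariant under $\psi\mapsto\psi_t$. Limits in $K$ are taken as $K$ decreases to $\{e\}$.

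\begin{lemma}\label{l:sup}
For every $\psi\in\cA$ we have $\|\psi\|_\infty\le\liminf_Kp_K(\psi)$.
\end{lemma}

\begin{proof}
Let $\psi\ne0$. Suppose first that $|\psi|$ attains its maximum at some $s\in G$, and let $K$ be so small that $\psi_k=\psi$ for $k\in K$. Use the notation of Section \ref{s:sym} with $\theta=\theta_K$. Then $f=1_K$ and $\|\lambda(f)\|=\|f\|_2^2=|K|$. Moreover, $f_s=1_{s^{-1}K}$ is an eigenvector of $N_\psi$ with eigenvalue $\psi(s)$, and of $N_\psi^*$ with eigenvalue $\overline{\psi(s)}$. So $\Phi=|K|^{-1}\Phi^\eps_{\psi,s}$ satisfies
$$\Phi(0)=\psi(s),\qquad\Phi'(0)=|K|^{-1}([N_\psi,\log\omega_\eps]f_s,f_s)=0 .$$
On $\operatorname{Re}z=0$ we have $|\Phi|\le\|\psi\|_\infty$. On $\operatorname{Re}z=1$, Lemma \ref{l:line} gives
$$|\Phi|\le m_\eps:=p_K(\psi)+|K|^{-1}\|\psi\|_\infty r_s(\eps).$$
By the three lines theorem,
$$\|\psi\|_\infty+O(t^2)=|\Phi(t)|\le\|\psi\|_\infty^{1-t}\,m_\eps^{\,t}\qquad(0<t<1).$$
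Comparing first order terms as $t\to0$ shows that $m_\eps\ge\|\psi\|_\infty$. Letting $\eps\to0$, we get $\|\psi\|_\infty\le p_K(\psi)$.

For the general case, fix a compact open subgroup $K_0$ and $\xi\in\cH$ with $(\omega\xi,1_{K_0})=1$. The function $u(s)=(\lambda_s\omega\xi,1_{K_0})$ lies in $\cA\cap C_0(G)$, and $u(e)=1$. Given $\delta>0$, choose $s$ with $(1+\delta)|\psi(s)|>\|\psi\|_\infty$ and put $h=1+\delta u_{s^{-1}}$. Then $|h\psi|$ exceeds $\|\psi\|_\infty$ at $s$, while its upper limit at infinity is at most $\|\psi\|_\infty$. So it attains its maximum. The first case and the identity $T_{h\psi}=T_\psi T_h$ give, for all small $K$,
$$\|\psi\|_\infty\le\|h\psi\|_\infty\le p_K(h\psi)\le(1+\delta\|u\|_\omega)\,p_K(\psi).$$
As $u$ does not depend on $\delta$, the lemma follows.
\end{proof}

\begin{theorem}\label{t:td}
Let $G$ be a totally disconnected locally compact group and $\omega$ any weight inverse on it. Then $\Mcb(G,\omega)\subset\Mcb(G)$ contractively.
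\end{theorem}

\begin{proof}
Let $\|\phi\|_\omega\le1$. For a compact open subgroup $K$, the average $|K|^{-1}\int_K\phi_k\,dk$ belongs to $\cA$ and has norm at most $1$. Indeed, the preadjoints of the maps $T_{\phi_k}$ depend point-norm continuously on $k$, so they can be integrated. These averages converge pointwise to $\phi$, so we may assume $\phi\in\cA$.

Fix $t_1,\dots,t_n\in G$. By \eqref{fact}, for all scalars $c_i$,
$$p_K\Big(\sum_ic_i\phi_{t_i}\Big)\le\Big\|\sum_i\bar c_i\,\eta_{\theta_K}(t_i)\Big\| .$$
Pass to a subnet along which the Gram matrices of the vectors $\eta_{\theta_K}(t_i)$ converge. The limit is the Gram matrix of some vectors $\eta_1,\dots,\eta_n$ of norm at most $1$. By Lemma \ref{l:sup},
$$\Big|\sum_ic_i\phi(t_is)\Big|\le\Big\|\sum_i\bar c_i\eta_i\Big\|\qquad(s\in G,\ c_i\in\mathbb C).$$
So for each $s$ there is a vector $\xi(s)$ of norm at most $1$ with $\phi(t_is)=(\xi(s),\eta_i)$ for all $i$. Hence $\|[\phi(t_is_j)]\|_S\le1$ for every finite family $(s_j)$.
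\end{proof}

\begin{eg}
The theorem applies to $SL_n(\mathbb Q_p)$, $n\ge2$, and to the automorphism group of a regular tree of degree at least $3$. The amenable radicals of these groups are not open.
\end{eg}

\section{A weight inverse built from Lie derivatives}\label{s:weight}

In this section and the next, $G_0$ is assumed to be non-amenable. Fix $K$, $L$, $j$ and $G_1$ as in the splitting theorem. Let $\fl$ be the Lie algebra of $L$, and put $d=\dim\fl$. We write $\exp Y$ for $j(\exp_LY)$. The group $G_1$ acts on $\fl$ through the adjoint representation of $G_1/K$, and $s(\exp Y)s^{-1}=\exp(\Ad(s)Y)$.

For a unitary representation $\sigma$ of $G$, let $\partial_\sigma Y$ be the self-adjoint operator with $\sigma(\exp tY)=e^{it\partial_\sigma Y}$. We abbreviate $\partial_\lambda Y$ to $\partial Y$.

Since $G_0\subset G_1$, the connected Lie group $G_1/K$ is not amenable. Its Levi factor is therefore non-compact, and $\fl$ contains a copy of $\mathfrak{sl}_2(\mathbb R)$. In this copy choose $X$ and non-zero $E,F$ with
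$$[X,E]=2E,\qquad[X,F]=-2F .$$
Let $I$ be the segment joining $3E-F$ to $3F-E$. Choose $\chi\in\fl^*$ with $\chi(E)=\chi(F)=-1$, so that $\chi=-2$ on $I$. Choose a closed parallelepiped $P\subset\{\chi<0\}$ containing $I$ in its interior, and parametrize it as
$$Y(\vartheta)=Y_0+\sum_{i=1}^d\cos(\vartheta_i)Y_i\qquad(\vartheta\in\mathbb T^d).$$

\begin{lemma}\label{l:an}
After multiplying $E$, $F$ and $P$ by the same small positive number, the following holds. The vectors $\zeta\in\cH$ for which both maps $\vartheta\mapsto e^{\pm\partial Y(\vartheta)}\zeta$ are defined and smooth form a dense subspace. This subspace contains a unit vector $\xi$ with $\max_{Y\in P}\|e^{\partial Y}\xi\|<1$.
\end{lemma}

\begin{proof}
Let $\Delta\ge0$ be the Laplacian of the representation $\lambda\circ j$ of $L$. By Nelson's theorem \cite{ne}, every $\zeta\in e^{-t\Delta}\cH$, $t>0$, is an analytic vector. Thus $Y\mapsto\lambda(\exp Y)\zeta$ extends holomorphically to a ball about $0$ in $\fl_{\mathbb C}$. For small real $Y$, the value of the extension at $\mp iY$ is $e^{\pm\partial Y}\zeta$.

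Consider the set of $\zeta\in\cH$ for which the extension belonging to $e^{-\Delta}\zeta$ exists on the ball of radius $1/n$ and is bounded there by $n$. These sets are closed, convex and symmetric, and they cover $\cH$. By Baire's theorem, one ball serves for the whole dense subspace $e^{-\Delta}\cH$.

On $G_1/K$, let $\xi_0=\varphi e^{-i\ell}$, where $\varphi$ and $\ell$ are real and smooth, $\varphi$ has compact support, $\|\varphi\|_2=1$, and $d\ell_e=\chi$. Regard $\xi_0$ as an element of $\cH$. Then $(\partial Y\xi_0,\xi_0)=\int\varphi^2\,Y\ell$, where $Y$ acts as a right-invariant vector field. If the support of $\varphi$ is close to the identity, this is negative for all $Y\in P$.

Since $\|\partial Y\zeta\|^2\le C(\Delta\zeta,\zeta)$ for $Y\in P$ and smooth vectors $\zeta$, the same negativity holds for the normalization $\xi$ of $e^{-t\Delta}\xi_0$ when $t$ is small. As $\xi$ is analytic,
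$$\|e^{r\partial Y}\xi\|^2=1+2r(\partial Y\xi,\xi)+O(r^2)$$
uniformly for $Y\in P$. Now rescale by a sufficiently small $r>0$.
\end{proof}

We keep this normalization and the vector $\xi$ from now on. For a Hilbert space $\cK$, let $\cR(\cK)$ be the Sobolev space of functions $h:\mathbb T^d\to\cK$ with
$$\|h\|^2=\sum_{n\in\mathbb Z^d}(1+|n|)^{2d}\|\hat h(n)\|^2<\infty .$$
It embeds continuously in $C(\mathbb T^d;\cK)$, and smooth operator-valued functions act boundedly on it. The inequality
$$\sum_m(1+|m|)^{-2d}(1+|n-m|)^{-2d}\le C(1+|n|)^{-2d}$$
and Cauchy-Schwarz show that the pointwise tensor product is bounded from the Hilbert tensor product $\cR(\cK_1)\otimes\cR(\cK_2)$ to $\cR(\cK_1\otimes\cK_2)$.

For a unitary representation $\sigma$ on $\cK$, put
$$(J_\sigma\alpha)(\vartheta)=e^{\partial_\sigma Y(\vartheta)}\alpha .$$
The domain $\cD_\sigma$ of $J_\sigma$ consists of the $\alpha$ for which this function is defined everywhere and belongs to $\cR(\cK)$. The operator $J_\sigma$ is closed, because each $e^{\partial_\sigma Y}$ is closed. Since $e^{\partial_{\sigma\otimes\tau}Y}=e^{\partial_\sigma Y}\otimes e^{\partial_\tau Y}$, the algebraic tensor product $\cD_\sigma\odot\cD_\tau$ lies in $\cD_{\sigma\otimes\tau}$, and
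\begin{equation}\label{sub}
\|J_{\sigma\otimes\tau}\Theta\|\le C\|(J_\sigma\otimes J_\tau)\Theta\|\qquad(\Theta\in\cD_\sigma\odot\cD_\tau).
\end{equation}

By Lemma \ref{l:an}, $J_\lambda$ is densely defined. It intertwines right translations, so
$$\omega_0=(1+J_\lambda^*J_\lambda)^{-1/2}$$
is an injective positive contraction in $VN(G)$. Suppose that $\pi$ is equivalent to a multiple of $\lambda$; by Fell's absorption principle this holds for every $\pi=\lambda\otimes\sigma$. Then $\pi$ extends normally to $VN(G)$, and $\pi(\omega_0)=(1+J_\pi^*J_\pi)^{-1/2}$. This operator has range $\cD_\pi$, and
\begin{equation}\label{graph}
\|\pi(\omega_0)^{-1}\Theta\|^2=\|\Theta\|^2+\|J_\pi\Theta\|^2\qquad(\Theta\in\cD_\pi).
\end{equation}

We do not know whether $\omega_0\in M(C_r^*(G))$, so we regularize it. For this we use Lau's observation \cite{lau} that $A(G)\cdot VN(G)$ multiplies $C^*_r(G)$.

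\begin{proposition}\label{p:weight}
There is a weight inverse $\omega$ on $G$ of the form $\omega=\omega_0b$, with $b$ invertible in $VN(G)$.
\end{proposition}

\begin{proof}
Put $v=\omega_0^2$, $u(s)=(\lambda_s\xi,\xi)$ and $Q=(1\otimes\xi)^*:\cH\otimes\cH\to\cH$. Let
$$v'=M_u(v)=Q\Gamma(v)Q^* .$$
We first show that $v'$ is comparable to $v$. By \eqref{sub}, \eqref{graph} and closedness, $\Gamma(\omega_0)^{-1}(\omega_0\otimes\omega_0)$ is everywhere defined and bounded. Hence
\begin{equation}\label{vv}
v\otimes v\le C\,\Gamma(v),
\end{equation}
and compressing by $Q$ gives $(v\xi,\xi)\,v\le Cv'$.

For the reverse inequality, let $\Theta\in\cD_{\lambda\otimes\lambda}$, $Y=Y(\vartheta)$, and let $\zeta$ be in the domain of $e^{\partial Y}$. Then
$$(Q\Theta,e^{\partial Y}\zeta)=(\Theta,e^{\partial Y}\zeta\otimes\xi)=\big((J_{\lambda\otimes\lambda}\Theta)(\vartheta),\ \zeta\otimes e^{-\partial Y}\xi\big).$$
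So $Q\Theta$ is in the domain of $e^{\partial Y}$, and $e^{\partial Y}Q\Theta=(1\otimes e^{-\partial Y}\xi)^*(J_{\lambda\otimes\lambda}\Theta)(\vartheta)$. As $e^{-\partial Y(\vartheta)}\xi$ is smooth in $\vartheta$, the operator $Q$ maps $\cD_{\lambda\otimes\lambda}$ into $\cD_\lambda$, boundedly for the graph norms. Thus $\omega_0^{-1}Q\Gamma(\omega_0)$ is bounded, and $v'\le Cv$.

It follows that \eqref{vv} holds for $v'$ as well. For small $t>0$, the contraction $\omega=(tv')^{1/2}$ therefore satisfies $\omega^2\otimes\omega^2\le\Gamma(\omega^2)$. Douglas' factorization lemma gives a contraction $\Omega\in VN(G\times G)$ with $\omega\otimes\omega=\Gamma(\omega)\Omega$. It also gives $\omega=\omega_0b$ with $b$ invertible in $VN(G)$.

It remains to check that $\omega$ is a multiplier of $C_r^*(G)$ with the density property. Let $u'\in A(G)\cap C_c(G)$, $h\in C_c(G)$ and $x\in VN(G)$. The $L^2$-function $M_{u'}(x)h$ is supported in a compact set independent of $x$, and
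$$M_{u'}(x)\lambda(h)=\lambda(M_{u'}(x)h)\in C_r^*(G).$$
This formula also shows that $x\mapsto\rho(M_{u'}(x)\lambda(h))$ is normal for every state $\rho$ of $C_r^*(G)$. Take adjoints, approximate $u$ by such functions $u'$, and let $h$ run through an approximate identity. We find that $M_u$ maps $VN(G)$ into $M(C^*_r(G))$, and that $\rho\circ M_u$ is a normal state.

In particular $\omega\in M(C_r^*(G))$. Since $v$ is injective, $\rho(v')>0$ for every state $\rho$. Every proper closed one-sided ideal of $C^*_r(G)$ is annihilated by a state, so $v'C_r^*(G)$ and $C_r^*(G)v'$ are dense. The same then holds for $\omega$.
\end{proof}

The next lemma says that when $J_\sigma\alpha$ is small, the weighted norm of a coefficient of $\alpha$ is controlled by $M_\phi$ followed by multiplication with $\omega_0$.

\begin{lemma}\label{l:norm}
Let $\phi(s)=(\sigma(s)\alpha,\beta)$, where $\sigma$ is a unitary representation of $G$ and $\alpha\in\cD_\sigma$. Then
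$$\|\phi\|_{\omega_0}\le\|x\mapsto M_\phi(x)\omega_0\|_{\rm cb}+C\|J_\sigma\alpha\|\,\|\beta\|,$$
where $C$ does not depend on $\sigma$, $\alpha$ or $\beta$.
\end{lemma}

\begin{proof}
Let $\pi=\lambda\otimes\sigma$, so that $M_\phi(x)=(1\otimes\beta)^*\pi(x)(1\otimes\alpha)$. By \eqref{sub} and \eqref{graph}, $\|J_\pi(\omega_0\zeta\otimes\alpha)\|\le C\|J_\sigma\alpha\|\,\|\zeta\|$. Hence $Z\zeta=\pi(\omega_0)^{-1}(\omega_0\zeta\otimes\alpha)$ defines a bounded operator. The normal map $T(x)=(1\otimes\beta)^*\pi(x)Z$ sends $\lambda_s\omega_0$ to $\phi(s)\lambda_s\omega_0$, so it is $T_\phi$.

For $t\ge0$ we have $\big((1+t)^{1/2}-(1+t)^{-1/2}\big)^2\le t$. Applying this to $J_\pi^*J_\pi$ gives
$$Z=\pi(\omega_0)(1\otimes\alpha)\omega_0+Z',\qquad\|Z'\|\le C\|J_\sigma\alpha\| .$$
Thus $T(x)=M_\phi(x\omega_0)\omega_0+(1\otimes\beta)^*\pi(x)Z'$, and the estimate follows.
\end{proof}

\section{Groups with non-amenable identity component}

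We keep the notation of Section \ref{s:weight} and put $g=\exp X$. Then $\Ad(g^m)E=e^{2m}E$ and $\Ad(g^m)F=e^{-2m}F$. In particular, $g$ generates an infinite discrete subgroup of $G$.

Choose open sets $I\subset O_0\subset O_1\subset O_2\subset O_3\subset P$ with $\overline{O_i}\subset O_{i+1}$. Write $A_+$ for the positive part of a self-adjoint operator $A$, and define
$$q_i(\zeta)^2=\|\zeta\|^2+\int_{O_i}\|(\partial Y)_+\zeta\|^2\,dY\in[0,\infty]\qquad(\zeta\in\cH).$$
The integrand is lower semicontinuous in $Y$ and in $\zeta$, so each $q_i^2$ is a closed quadratic form. Since $t_+\le e^t$, the Sobolev embedding and \eqref{graph} give
\begin{equation}\label{q3}
q_3(\omega_0\zeta)\le C\|\zeta\|\qquad(\zeta\in\cH).
\end{equation}
Fix a compact symmetric neighbourhood $U\subset G_1$ of $e$ such that the sets $g^kU$, $k\in\mathbb Z$, are disjoint, and such that $\Ad(s)O_i\subset O_{i+1}$ and $|\det\Ad(s)|\le4$ for $s\in U$. A change of variables gives
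\begin{equation}\label{shift}
q_i(\lambda_s\zeta)\le2q_{i+1}(\zeta)\qquad(s\in U,\ i=0,1,2).
\end{equation}

The following lemma is the main estimate. Step 1 is an elementary form of the principle that distributions with disjoint wave front sets can be paired.

\begin{lemma}\label{l:orth}
Let $\gamma_N$ be the least constant such that
$$\Big\|\sum_{k=1}^N\lambda(g^k)\zeta_k\Big\|\le\gamma_N\Big(\sum_{k=1}^Nq_1(\zeta_k)^2\Big)^{1/2}$$
for all $\zeta_1,\dots,\zeta_N\in\cH$ with $q_1(\zeta_k)<\infty$. Then $\gamma_N=o(\sqrt N)$.
\end{lemma}

\begin{proof}
For a measure $\mu$ on $L$, write $\lambda(\mu)=\int\lambda(j(l))\,d\mu(l)$.

\emph{Step 1. For $m\ge1$ and $\eps>0$ there is an absolutely continuous probability measure $\mu$ on $L$ such that}
\begin{equation}\label{pair}
|((1-\lambda(\mu))\lambda(g^m)\zeta',\zeta)|\le\eps\,q_0(\zeta)q_0(\zeta')\qquad(\zeta,\zeta'\in\cH).
\end{equation}
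Since $e^{4m}>9$, the vector
$$-\Ad(g^{-m})(3E-F)=e^{2m}F-3e^{-2m}E$$
lies in $tI$ for some $t>0$. So there is an open ball $O\subset O_0$ about $3E-F$ with $-\Ad(g^{-m})O\subset tO_0$. Put $\zeta''=\lambda(g^m)\zeta'$. Then
$$\int_O\|(\partial Y)_+\zeta\|^2dY\le q_0(\zeta)^2,\qquad\int_O\|(-\partial Y)_+\zeta''\|^2dY\le C_m\,q_0(\zeta')^2 .$$
Splitting $\cH$ into the positive and negative spectral subspaces of $\partial Y$, we get for $\delta>0$
$$|((1-e^{i\delta\partial Y})\zeta'',\zeta)|\le\delta\|\zeta''\|\,\|(\partial Y)_+\zeta\|+\delta\|(-\partial Y)_+\zeta''\|\,\|\zeta\| .$$
Average this over $Y\in O$. For small $\delta$ we obtain \eqref{pair}, where $\mu$ is the image of normalized Lebesgue measure on $O$ under $Y\mapsto\exp_L(\delta Y)$.

\emph{Step 2. If $\nu$ is a probability measure with density in $C_c(L)$ and $a=\lambda(\nu)$, then $\|a^*\lambda(g^m)a\|\to0$ as $|m|\to\infty$.}

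Let $S$ be obtained from $G_1/K$ by factoring out the radical and then the centre. It is a connected semisimple Lie group with trivial centre. Let $p:G_1\to S$ be the quotient map. The images of $E$ and $F$ in the Lie algebra of $S$ are non-zero, so $p(g)^m\to\infty$.

The norm of convolution by a positive measure does not decrease when the measure is increased or pushed forward to a quotient group (Herz's majorization principle). The image of $\nu$ in $S$ is dominated by some $h\in C_c(S)$ that is left invariant under a maximal compact subgroup. By \cite[Theorem 2]{chh}, the coefficients of the regular representation $\lambda^S$ at unit vectors fixed by that subgroup are bounded by the Harish-Chandra function $\Xi\in C_0(S)$. Hence
$$\|a^*\lambda(g^m)a\|\le\|\lambda^S(h)^*\lambda^S(p(g)^m)\lambda^S(h)\|\le\|h\|_1^2\,\Xi(p(g)^m)\longrightarrow0 .$$

\emph{Step 3. Conclusion.} Fix $M\in\mathbb N$. For $1\le m<M$, let $\mu_m$ be given by Step 1 with $\eps=1/M$. Choose $\nu$ as in Step 2, supported in $j^{-1}(U)$ and so close to the identity that
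$$\|\lambda(\mu_m)\lambda(g^m)(1-a)\|\le1/M\qquad(1\le m<M).$$
This is possible because $\lambda(\mu_m)\lambda(g^m)\in\lambda(L^1(L))$.

Put $\zeta_k'=(1-a)\zeta_k$. The balls of $q_0$ are closed and convex, so \eqref{shift} gives $q_0(\zeta_k')\le3q_1(\zeta_k)$. For $0<l-k<M$, formula \eqref{pair} yields
$$|(\lambda(g^l)\zeta_l',\lambda(g^k)\zeta_k')|\le\frac9M\,q_1(\zeta_k)q_1(\zeta_l)+\frac2M\|\zeta_k\|\|\zeta_l\|\le\frac{11}M\,q_1(\zeta_k)q_1(\zeta_l).$$
Hence $\|\sum\lambda(g^k)\zeta'_k\|^2\le15\sum q_1(\zeta_k)^2$ when $k$ runs over at most $M$ consecutive integers. Dividing $\{1,\dots,N\}$ into such blocks and applying Cauchy-Schwarz, we get
$$\Big\|\sum_{k=1}^N\lambda(g^k)\zeta_k'\Big\|^2\le15\lceil N/M\rceil\sum_{k=1}^Nq_1(\zeta_k)^2 .$$
On the other hand, by Step 2,
$$\Big\|\sum_{k=1}^N\lambda(g^k)a\zeta_k\Big\|^2\le\Big(\sum_{|m|<N}\|a^*\lambda(g^m)a\|\Big)\sum_{k=1}^N\|\zeta_k\|^2=o(N)\sum_{k=1}^N\|\zeta_k\|^2 .$$
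Thus $\limsup_N\gamma_N^2/N\le15/M$, and $M$ was arbitrary.
\end{proof}

\begin{theorem}\label{t:fail}
Let $G$ be a locally compact group whose identity component is not amenable. Then there are a weight inverse $\omega$ on $G$ and a function in $\Mcb(G,\omega)\cap C_0(G)$ which does not belong to $MA(G)$. In particular, $\Mcb(G,\omega)\not\subset\Mcb(G)$.
\end{theorem}

\begin{proof}
Let $\omega$ be given by Proposition \ref{p:weight}. The closure of $A(G,\omega)$ in $\Mcb(G,\omega)$ lies in $C_0(G)$. If it were contained in $MA(G)$, the closed graph theorem would give
\begin{equation}\label{false}
\|\phi\|_{MA(G)}\le C\|\phi\|_{\omega_0}\qquad(\phi\in A(G,\omega)).
\end{equation}
We show that \eqref{false} is false. All constants below are independent of $N$.

\emph{The test functions.} Let $N$ be a power of $2$. Let $\epsilon_1,\dots,\epsilon_N$ be Rudin-Shapiro signs \cite{ru}, so that $|\sum_k\epsilon_kz^k|\le\sqrt{2N}$ for $|z|=1$. Fix a unit vector $\varphi\in C_c(G)$ supported in $U$, and choose $\alpha_0\in\cD_\lambda$ with $\|\alpha_0-\varphi\|\le N^{-1/2}$. For $n\in\mathbb N$ put
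$$\tau=\lambda^{\otimes n},\qquad\xi_n=\xi^{\otimes n},\qquad\sigma=\lambda\otimes\tau,\qquad\alpha=\alpha_0\otimes\xi_n .$$
By Lemma \ref{l:an} and the Leibniz rule, the derivatives of order at most $d$ of $\vartheta\mapsto(e^{\partial Y(\vartheta)}\xi)^{\otimes n}$ are $O(n^dc^n)$ for some $c<1$. By \eqref{sub}, we can therefore fix $n$ so large that $\|J_\sigma\alpha\|\le N^{-1/2}$. Define
$$\beta=\sum_{k=1}^N\epsilon_k\,\sigma(g^k)(\varphi\otimes\xi_n),\qquad\phi(s)=(\sigma(s)\alpha,\beta),\qquad\psi(s)=(\sigma(s)(\varphi\otimes\xi_n),\beta).$$
The vectors $\sigma(g^k)(\varphi\otimes\xi_n)$ are orthonormal. So $\|\beta\|=\sqrt N$, $\|\phi-\psi\|_{A(G)}\le1$, and $\psi(g^k)=\epsilon_k$ for $1\le k\le N$. Also $\phi\in A(G,\omega)$, because $\sigma$ is a multiple of $\lambda$ and $\alpha$ lies in the range of $\sigma(\omega_0)$.

\emph{The lower bound.} The operator $\sum_k\epsilon_k\lambda(g^k)$ has norm at most $\sqrt{2N}$. The map $M_\psi$ sends it to $\sum_k\lambda(g^k)$, which has norm $N$. Hence
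\begin{equation}\label{low}
\|\phi\|_{MA(G)}\ge\sqrt{N/2}-1 .
\end{equation}

\emph{The upper bound.} Let $\cK$ be the space of $\tau$. Define $W_1:\cH\to L^2(G;\cK\otimes\cH)$ and $W_2:L^2(G;\cK\otimes\cH)\to\cH$ by
\begin{align*}
(W_1\zeta)(t)&=\varphi(t)\,\tau(t)^*\xi_n\otimes\lambda_t^*\zeta,\\
W_2\Theta&=\sum_{k=1}^N\epsilon_k\int_U\overline{\varphi(t)}\,\lambda(g^k)\lambda_t\,\Theta_k(t)\,dt,\qquad\Theta_k(t):=(\tau(t)^*\xi_n\otimes1)^*\,\Theta(g^kt).
\end{align*}
Identify $L^2(G;\cK\otimes\cH)$ with $\cH\otimes\cK\otimes\cH$. For $s\in G$,
$$W_2(\lambda_s\otimes1\otimes1)W_1=\sum_k\epsilon_k\,(\lambda(g^{-k}s)\varphi,\varphi)\,(\tau(g^{-k}s)\xi_n,\xi_n)\,\lambda_s=\psi(s)\lambda_s .$$
By normality, $M_\psi(x)=W_2(x\otimes1\otimes1)W_1$ for all $x\in VN(G)$.

The closed form $q_2^2$ is densely defined by \eqref{q3}. So there is an injective positive contraction $D$ on $\cH$, with range $\{q_2<\infty\}$, such that $q_2(D\zeta)=\|\zeta\|$. Put $\widetilde D=1\otimes1\otimes D$. By \eqref{q3} and \eqref{shift}, $\|D^{-1}\lambda_t^*\omega_0\|\le C$ for $t\in U$. Hence $W_1\omega_0=\widetilde DW_1'$ for an operator $W_1'$ of norm at most $C$.

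Again by \eqref{shift}, $q_1(\lambda_tD\zeta)\le2\|\zeta\|$ for $t\in U$. Lemma \ref{l:orth} and the disjointness of the sets $g^kU$ now give
\begin{align*}
\|W_2\widetilde D\Theta\|&\le\int_U|\varphi(t)|\,\Big\|\sum_k\epsilon_k\lambda(g^k)\lambda_tD\,\Theta_k(t)\Big\|\,dt\\
&\le2\gamma_N\int_U|\varphi(t)|\Big(\sum_k\|\Theta(g^kt)\|^2\Big)^{1/2}dt\le2\gamma_N\|\Theta\| .
\end{align*}
Since $\widetilde D$ commutes with $x\otimes1\otimes1$,
$$M_\psi(x)\omega_0=(W_2\widetilde D)(x\otimes1\otimes1)W_1' .$$
So $x\mapsto M_\psi(x)\omega_0$ has completely bounded norm at most $C\gamma_N$. Passing from $\psi$ to $\phi$ adds at most $1$ to this norm, and $\|J_\sigma\alpha\|\,\|\beta\|\le1$. Lemma \ref{l:norm} therefore yields
$$\|\phi\|_{\omega_0}\le C(\gamma_N+1)=o(\sqrt N).$$
Together with \eqref{low}, this contradicts \eqref{false}.
\end{proof}

For Lie groups and almost connected groups, we obtain the converse of \cite[Corollary 7.7]{agst}.

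\begin{corollary}\label{c:char}
Let $G$ be a Lie group or an almost connected locally compact group. More generally, let $G$ be a locally compact group such that $G/G_0$ has an open amenable normal subgroup. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\Mcb(G,\omega)\subset\Mcb(G)$ for every weight inverse $\omega$.
\item[(ii)] $\Mcb(G,\omega)\subset MA(G)$ for every weight inverse $\omega$.
\item[(iii)] $G_0$ is amenable.
\item[(iv)] The amenable radical of $G$ is open.
\end{itemize}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) is Theorem \ref{t:fail}. If (iii) holds, the preimage in $G$ of an open amenable normal subgroup of $G/G_0$ is open, amenable and normal, which gives (iv). Finally, (iv)$\Rightarrow$(i) is \cite[Corollary 7.7]{agst}.
\end{proof}

\begin{rem}
(i) Theorem \ref{t:fail} shows that the assumption on $\bar\phi$ in Theorem \ref{t:sym} and the symmetry assumption in Corollary \ref{c:sym} cannot be dropped. Theorem \ref{t:td} shows that, for general groups, \eqref{incl} can hold for all weights although the amenable radical is not open.

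(ii) One class of groups is not settled here. If $G_0$ is amenable and non-trivial and the amenable radical is not open, Corollary \ref{c:sym} gives \eqref{incl} for symmetric weights, but we do not determine whether it holds for all weights.
\end{rem}

\end{document}
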